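\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cto}{\mathcal{C}_{\theta,\omega}}
\newcommand{\mC}{\mathsf{C}}

\title{$\cC$-symmetries of $J$-self-adjoint extensions:\\
an orthogonality approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamiltonians with complex point interactions often arise as
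$J$-self-adjoint extensions of a symmetric operator $S$ which has
deficiency indices $\langle2,2\rangle$ and commutes with two
anticommuting fundamental symmetries. Albeverio, G\"unther and Kuzhel
determined which of these extensions have a $\cC$-symmetry commuting
with $S$, and showed that an explicit two-parameter family $\Cto$
accounts for all of them. We give a short proof of this theorem under
the original hypotheses. Completeness of the family follows from one
orthogonality argument, applied twice. It needs no auxiliary
self-adjoint extension, characteristic function or Weyl function. The
symmetry criterion is the proportionality of two traceless
$2\times2$ matrices. We also derive the accompanying resolvent formula
and illustrate the criterion on a zero-range potential.
\end{abstract}

\section{Introduction}

Non-self-adjoint Hamiltonians with real spectra have been studied
intensively since the work of Bender and Boettcher \cite{BB} on
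$\mathcal{PT}$-symmetry. Many of them are self-adjoint for an
indefinite metric \cite{AI}. Let $J$ be a fundamental symmetry
($J=J^*$, $J^2=I$) in a complex Hilbert space $\fH$. A densely defined
operator $A$ is \emph{$J$-self-adjoint} if $A=JA^*J$. To obtain a
positive metric one looks for an additional symmetry, introduced by
Bender, Brody and Jones \cite{BBJ}. We use it in the form given in
\cite{AGK}.

\begin{definition}
A $\cC$-symmetry of $A$ is a bounded operator $\cC$ which commutes with
$A$ and satisfies $\cC^2=I$ and $J\cC>0$.
\end{definition}

Albeverio, G\"unther and Kuzhel \cite{AGK} considered a symmetric
operator $S$ with deficiency indices $\langle2,2\rangle$ which commutes
with $J$ and with a fundamental symmetry $R$ such that $JR=-RJ$. Its
$J$-self-adjoint extensions $A_U$ are labelled by unitary $2\times2$
matrices $U$, and $J$, $R$ generate a family $\Cto$ of
$\cC$-symmetries of $S$. The main result of that paper
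\cite[Theorems 3.2--3.4]{AGK} has two parts. The \emph{description}
lists the matrices $U$ for which $A_U$ commutes with $\Cto$. The
\emph{completeness} statement says that, if $S$ has a real point of
regular type, every $A_U$ which shares a $\cC$-symmetry with $S$
commutes with some $\Cto$.

In \cite{AGK} the description is extracted from four scalar equations,
quadratic in the entries of $U$. For completeness, the restrictions of
$\cC$ to the two defect subspaces are parametrized separately. To match
them, one constructs a self-adjoint extension from the real point,
locates it in a previously obtained list of the extensions commuting
with all $\Cto$, and solves a second invariance problem. Later
treatments work in greater generality and use further tools. Kuzhel and
Trunk \cite{KT} match the two restrictions by means of the
characteristic function of $S$. Hassi and Kuzhel \cite{HK} use boundary
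triplets adapted to all $\cC$-symmetries of $S$, together with their
Weyl functions.

Our main simplification is that the two restrictions need not be
compared at all. We choose $\Cto$ to agree with $\cC$ on \emph{one}
defect subspace. The operator $J(\cC-\Cto)$ is self-adjoint, and
orthogonality alone makes it vanish on the other
(Lemma~\ref{vanish}). For the description we write the boundary
condition as the graph of a $J$-unitary matrix. This device is not new:
it is the Potapov--Ginzburg transform \cite{AI}, and $J$-unitary
parameters are used for these extensions in \cite{KSV,HK}. After the
scalar part of that matrix is removed, the criterion can be read off as
one equation, which covers self-adjoint and non-self-adjoint extensions
alike. The only result of extension theory that we assume is von
Neumann's decomposition of $\cD(S^*)$ \cite[Section X.1]{RS}.

Section 2 contains the orthogonality argument. In Section 3 we set up
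the parametrization of \cite{AGK} and prove the description and the
completeness statement. We then derive the resolvent formula
\cite[Theorem 3.5]{AGK}, on which the main result does not depend.
Section 4 gives an example.

Inner products are linear in the first argument. We write $\cD(A)$ for
the domain of $A$ and $\cR(A)$ for its range. A bounded operator $X$
\emph{commutes} with $A$ if $XA\subset AX$; when $X^2=I$ this is the
same as $XA=AX$. Positive bounded operators are, in particular,
self-adjoint.

\section{Operators Commuting with a Symmetric Operator}

\subsection{Invariance of the defect subspaces.}\label{sec-inv}

Let $S$ be a closed densely defined symmetric operator in $\fH$, and put
\[
 \fN_z=\ker(S^*-z)=\cR(S-\bar z)^\perp,\qquad z\in\CC .
\]
Let $X$ be a bounded self-adjoint operator commuting with $S$. For
$u\in\cD(S)$ and $f\in\cD(S^*)$,
\[
 (Su,Xf)=(SXu,f)=(Xu,S^*f)=(u,XS^*f).
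\]
Hence $X$ commutes with $S^*$, and $X\fN_z\subset\fN_z$ for every $z$.

\subsection{Passing from one defect subspace to the other.}

A number $\lambda$ is a \emph{point of regular type} of $S$ if
$\|(S-\lambda)u\|\ge k\|u\|$ on $\cD(S)$ for some $k>0$. In that case
$\cR(S-\lambda)$ is closed. Every nonreal number is of regular type.

\begin{lemma}\label{vanish}
Let $S$ have a real point $\lambda$ of regular type. If a bounded
self-adjoint operator $X$ commutes with $S$ and vanishes on $\fN_i$,
then it vanishes on $\fN_{-i}$.
\end{lemma}

\begin{proof}
For $u\in\cD(S)$ and either sign,
\begin{equation}\label{orth}
 (S-\lambda)u\perp(S\pm i)u\quad\Longrightarrow\quad u=0 .
\end{equation}
Indeed, with $v=(S-\lambda)u$ the inner product of these vectors is
$\|v\|^2+(\lambda\mp i)(v,u)$, and $(v,u)$ is real. If it is zero, then
$(v,u)=0$, so $v=0$ and $u=0$.

Let $(w,z)$ be one of the pairs $(i,\lambda)$, $(\lambda,-i)$. Suppose
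that $X$ vanishes on $\fN_w$, and take $f\in\fN_z$. Since $X=X^*$, we
have $Xf\perp\fN_w$, that is, $Xf=(S-\bar w)u$ for some $u\in\cD(S)$.
Since $Xf\in\fN_z$, this vector is orthogonal to $(S-\bar z)u$. By
\eqref{orth}, $Xf=0$. Thus vanishing passes from $\fN_i$ to
$\fN_\lambda$, and from $\fN_\lambda$ to $\fN_{-i}$.
\end{proof}

\begin{remark}
Nothing is assumed or used about the dimensions of $\fN_{\pm i}$ and
$\fN_\lambda$. In particular, the theorem on the constancy of defect
numbers is not needed.
\end{remark}

\section{Extensions with $\cC$-Symmetries}

\subsection{Parametrization of $J$-self-adjoint extensions.}

From now on $S$ has deficiency indices $\langle2,2\rangle$ and commutes
with fundamental symmetries $J$ and $R$ such that $JR=-RJ$. Both
symmetries preserve $\fN_{\pm i}$, and $R$ interchanges the eigenspaces
of $J$. Choose $e_{\pm+}\in\fN_{\pm i}$ with $Je_{\pm+}=e_{\pm+}$ and
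$\|e_{\pm+}\|^2=1/2$, and put $e_{\pm-}=Re_{\pm+}$. In the orthogonal
bases $\{e_{\pm+},e_{\pm-}\}$ of $\fN_{\pm i}$, the operators $J$ and
$R$ have the respective matrices
\[
 \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
 \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]

Von Neumann's decomposition states that $\cD(S^*)=\cD(S)\dotplus\fM$,
where $\fM=\fN_i\dotplus\fN_{-i}$. So each $f\in\cD(S^*)$ has
coordinates $x=x(f)$ and $y=y(f)$ in $\CC^2$, defined by
\[
 f=u+x_1e_{++}+x_2e_{+-}+y_1e_{-+}+y_2e_{--},\qquad u\in\cD(S).
\]
Since $S^*=\pm i$ on $\fN_{\pm i}$, we have
\begin{equation}\label{green}
 (S^*f,g)-(f,S^*g)=i\big[(x(f),x(g))-(y(f),y(g))\big].
\end{equation}

A $J$-self-adjoint extension $A$ of $S$ satisfies $A=JA^*J\subset S^*$.
It is therefore the restriction of $S^*$ to $\cD(S)\dotplus M$ for a
subspace $M\subset\fM$. For any such restriction $A$, formula
\eqref{green} shows that $JA^*J$ corresponds to the orthogonal
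complement of $M$ for the Hermitian form
\[
 (\sigma_3x,x)-(\sigma_3y,y)=|x_1|^2+|y_2|^2-|x_2|^2-|y_1|^2 .
\]
Thus $A$ is $J$-self-adjoint exactly when $\dim M=2$ and this form
vanishes on $M$. Equivalently, $M$ is given by $(x_2,y_1)=(x_1,y_2)U$
with a unitary matrix $U$. As in \cite{AGK}, we write
\begin{equation}\label{U}
 U=e^{i\phi}\begin{pmatrix}qe^{i\gamma}&re^{i\xi}\\
 -re^{-i\xi}&qe^{-i\gamma}\end{pmatrix},\qquad
 q\in[-1,1],\quad r=\sqrt{1-q^2},\quad \phi,\gamma,\xi\in[0,2\pi).
\end{equation}
We denote the extension by $A_U$. Its subspace $M=M(U)$ is spanned by
\begin{equation}\label{d}
\begin{aligned}
 d_1&=e_{++}+qe^{i(\phi+\gamma)}e_{+-}+re^{i(\phi+\xi)}e_{-+},\\
 d_2&=e_{--}-re^{i(\phi-\xi)}e_{+-}+qe^{i(\phi-\gamma)}e_{-+}.
\end{aligned}
\end{equation}

If $\cC$ is a $\cC$-symmetry of $S$, then Subsection~\ref{sec-inv}
applies to both factors in $\cC=J\cdot J\cC$. Hence $\cC$ commutes with
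$S^*$ and preserves $\cD(S)$ and $\fN_{\pm i}$. It follows that
(cf.\ \cite[Theorem 3.1]{AGK})
\begin{equation}\label{inv}
 \cC\text{ commutes with }A_U\iff \cC M(U)\subset M(U).
\end{equation}

\subsection{The operators $\Cto$.}

For $\theta>0$ and $\omega\in[0,2\pi)$ put
\[
 \alpha=\frac{\theta+\theta^{-1}}2,\qquad
 \beta=\frac{\theta-\theta^{-1}}2,\qquad
 R_\omega=Re^{i\omega J},\qquad
 \Cto=(\alpha I-\beta R_\omega)J .
\]
The operator $R_\omega$ is a fundamental symmetry which commutes with
$S$ and anticommutes with $J$. Since $\alpha^2-\beta^2=1$, we get
$\Cto^2=I$ and $J\Cto=\alpha I+\beta R_\omega>0$. So $\Cto$ is a
$\cC$-symmetry of $S$. On both $\fN_i$ and $\fN_{-i}$ its matrix is
\begin{equation}\label{C}
 \mC=\begin{pmatrix}\alpha&\beta e^{-i\omega}\\
 -\beta e^{i\omega}&-\alpha\end{pmatrix},
\end{equation}
with eigenvalues $1$ and $-1$. The operators of the family are in
one-to-one correspondence with the numbers $(\beta/\alpha)e^{i\omega}$,
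which fill the open unit disk. The centre corresponds to
$\cC_{1,\omega}=J$.

\subsection{Extensions commuting with $\Cto$.}

\begin{theorem}\label{criterion}
The extension $A_U$ commutes with $\Cto$ if and only if
\begin{equation}\label{main}
 qe^{i\gamma}=-\frac{\beta}{\alpha}\,e^{i\omega}\cos\phi .
\end{equation}
\end{theorem}

\begin{proof}
Let $r\ne0$. Then $x(d_1)$, $x(d_2)$ form a basis of $\CC^2$, and
$M(U)$ is the graph $y=Kx$ of
\begin{equation}\label{K}
 K=\frac{e^{i\xi}}{r}\,(i\sin\phi\,I+B),\qquad
 B=\begin{pmatrix}\cos\phi&-qe^{-i\gamma}\\
 qe^{i\gamma}&-\cos\phi\end{pmatrix},
\end{equation}
as one sees by substituting \eqref{d} and using $1-q^2=r^2$. This graph
is invariant under $\Cto$ exactly when $B$ commutes with $\mC$. In an
eigenbasis $\mC$ becomes $\sigma_3$, and the traceless matrices
commuting with $\sigma_3$ are its multiples. So the condition is
$B=t\mC$ for some $t$. The diagonal entries give
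$t=\alpha^{-1}\cos\phi$, and the other two entries give \eqref{main}
and its complex conjugate.

If $r=0$, both assertions fail. Equation \eqref{main} fails because
$|q|=1$ and $|\beta|<\alpha$. Further, $M(U)\cap\fN_i$ is the line
spanned by $d_1$. Invariance of $M(U)$ would give $\Cto d_1=\pm d_1$,
and hence $0<(J\Cto d_1,d_1)=\pm(Jd_1,d_1)=0$.
\end{proof}

Theorems 3.2 and 3.3 of \cite{AGK} are parts (i) and (ii) of the next
statement.

\begin{corollary}\label{cor}
(i) The operator $A_U$ is self-adjoint if and only if $q=0$. A
non-self-adjoint $A_U$ commutes with some $\Cto$ if and only if
$0<|q|<|\cos\phi|$. This member of the family is then unique, and it is
given by
\[
 \omega=\gamma,\qquad
 q=\frac{\theta^{-1}-\theta}{\theta^{-1}+\theta}\cos\phi .
\]

(ii) For fixed $\theta$ and $\omega$, the extensions commuting with
$\Cto$ are exactly those with
\[
 U=\frac{e^{i\phi}}{\alpha}
 \begin{pmatrix}
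 -\beta\cos\phi\,e^{i\omega}&\sqrt{1+\beta^2\sin^2\phi}\;e^{i\xi}\\[1mm]
 -\sqrt{1+\beta^2\sin^2\phi}\;e^{-i\xi}&-\beta\cos\phi\,e^{-i\omega}
 \end{pmatrix},\qquad \phi,\xi\in[0,2\pi).
\]

(iii) The operator $A_U$ commutes with every $\Cto$ if and only if
$q=\cos\phi=0$.
\end{corollary}

\begin{proof}
Since $A_U^*=JA_UJ$, self-adjointness means commutation with
$J=\cC_{1,\omega}$, which by \eqref{main} means $q=0$. For the rest of
(i), solve \eqref{main} for the point $(\beta/\alpha)e^{i\omega}$ of
the unit disk. For (ii), insert \eqref{main} into \eqref{U} and note
that $\alpha^2r^2=\alpha^2-\beta^2\cos^2\phi=1+\beta^2\sin^2\phi$. For
(iii), require \eqref{main} at every point of the disk.
\end{proof}

\subsection{Completeness of the family.}

The following statement contains \cite[Theorem 3.4]{AGK}.

\begin{theorem}\label{complete}
Let $S$ have a real point of regular type, and let $\cC$ be a
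$\cC$-symmetry of $S$. Then $\cC$ coincides on $\fM$ with some $\Cto$,
and these two operators commute with the same extensions $A_U$. In
particular, $A_U$ has a $\cC$-symmetry commuting with $S$ if and only
if $q=0$ or $|q|<|\cos\phi|$.
\end{theorem}

\begin{proof}
Since $J\cC>0$, the matrix of $\cC$ on $\fN_i$ is
$\left(\begin{smallmatrix}a&\bar b\\-b&-d\end{smallmatrix}\right)$ with
$a,d>0$. The diagonal entries of $\cC^2=I$ give $a=d=\sqrt{1+|b|^2}$.
Choosing $\theta$, $\omega$ with $b=\beta e^{i\omega}$, we obtain the
matrix \eqref{C}. Thus
\[
 X=J\cC-J\Cto
\]
is self-adjoint, commutes with $S$, and vanishes on $\fN_i$. By
Lemma~\ref{vanish} it vanishes on $\fM$. The remaining assertions
follow from \eqref{inv} and Corollary~\ref{cor}.
\end{proof}

This finishes the proof of the main result.

\begin{remark}
The same argument works under the hypothesis of \cite{KT}, where the
real point is replaced by a point $z$, $\operatorname{Im}z>0$, at which
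the characteristic function of $S$ is nonzero. This means that
$y(f)\ne0$ for some $f\in\fN_z$. We let vanishing pass through $\fN_z$
instead of $\fN_\lambda$. First, $S-\bar z=c_+(S+i)+c_-(S-i)$ with
$c_\pm=(1\pm i\bar z)/2$ and $|c_+|>|c_-|$. As
$\|(S+i)u\|=\|(S-i)u\|$, the relation $(S+i)u\perp(S-\bar z)u$ forces
$u=0$. So $X$ vanishes on $\fN_z$ and maps $\fN_{-i}$ into
$\fN_{-i}\cap\fN_z^\perp$. By \eqref{green} this is a proper subspace
of $\fN_{-i}$. It is invariant under $\sigma_1$ and $\sigma_3$, and is
therefore zero.
\end{remark}

\subsection{Resolvents.}

Fix a $J$-self-adjoint extension $A$ of $S$ which commutes with every
$\Cto$. By Corollary~\ref{cor} it is self-adjoint, and its matrix
\eqref{K} is a unimodular scalar. We multiply $e_{-+}$ and $e_{--}$ by
a common unimodular factor so that $\cD(A)$ is given by $x+y=0$. This is
the normalization of \cite{AGK}, and all parameters below refer to it.

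Let $A_U$ commute with $\Cto$. By the proof of
Theorem~\ref{criterion}, $r\ne0$ and $B=\alpha^{-1}\cos\phi\,\mC$.
Also $\alpha r=|\cos\phi+i\alpha\sin\phi|$. So on the ranges of the
projections $\Pi_\pm=\frac12(I\pm\mC)$ the matrix $K$ acts as the
unimodular scalars
\[
 p_\pm=\pm e^{i(\xi\pm\mu)},\qquad
 e^{i\mu}=\frac{\cos\phi+i\alpha\sin\phi}{\alpha r}.
\]
Put $\tau_\pm=i(1-p_\pm)/(1+p_\pm)$, that is,
$\tau_+=\tan\frac{\xi+\mu}2$ and $\tau_-=-\cot\frac{\xi-\mu}2$. Let
\[
 g^\pm(\theta)=\Big(I-\frac{\beta}{\alpha+1}R_\omega\Big)e_{+\pm},
 \qquad
 Q(z)=2\Big(\frac{1+zA}{A-z}\,e_{++},\,
 (\alpha I-\beta R_\omega)e_{++}\Big).
\]

\begin{theorem}[{\cite[Theorem 3.5]{AGK}}]
For $z\in\CC\setminus\RR$,
\[
 \frac1{A_U-z}=\frac1{A-z}+\sum_\pm
 \frac{\alpha(\alpha+1)}{\alpha\tau_\pm-Q(z)}
 \Big(\frac{A+i}{A-z}\,\cdot\,,\,g^\pm(1/\theta)\Big)
 \frac{A-i}{A-z}\,g^\pm(\theta),
\]
where a term with $\tau_\pm=\infty$ is omitted.
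\end{theorem}

\begin{proof}
We carry out the usual derivation of Krein's formula (see \cite{AKu})
in the coordinates $x$, $y$. Define $E:\CC^2\to\fH$ by
$Ea=a_1e_{++}+a_2e_{+-}$, so that $E^*E=\frac12I$. Since $A$ commutes
with $J$ and $R$, the matrix $E^*\frac{1+zA}{A-z}E$ commutes with
$\sigma_3$ and $\sigma_1$. It is therefore a scalar $m$, and
$Q(z)=2\alpha m$. By the spectral theorem $m$ is not real, because
$\operatorname{Im}\frac{1+zt}{t-z}=\frac{1+t^2}{|t-z|^2}\operatorname{Im}z$
for real $t$.

Let $h\in\fH$. A vector $f\in\cD(S^*)$ has $x+y=a$ exactly when
$f-Ea\in\cD(A)$. Hence, for each $a\in\CC^2$, the only solution of
$(S^*-z)f=h$ with $x+y=a$ is
\begin{equation}\label{sol}
 f=\frac1{A-z}\,h+\frac{A-i}{A-z}\,Ea .
\end{equation}
Taking $g\in\fN_i$ in \eqref{green} gives $x=-iE^*(h+(z+i)f)$. Put
$w=E^*\frac{A+i}{A-z}h$. The identity
$(z+i)\frac{A-i}{A-z}=\frac{1+zA}{A-z}+i$ yields
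\[
 x=\tfrac12a-i(w+ma),\qquad y=\tfrac12a+i(w+ma).
\]
Now $f\in\cD(A_U)$ means $\Pi_\pm y=p_\pm\Pi_\pm x$ for both signs.
This is equivalent to
\begin{equation}\label{a}
 \Pi_\pm a=\frac{2\Pi_\pm w}{\tau_\pm-2m},
\end{equation}
where the right side is zero if $p_\pm=-1$. So $a$ is determined
uniquely. Finally, with $\kappa=\beta e^{i\omega}/(\alpha+1)$, formula
\eqref{C} gives
\[
 2\Pi_+=(\alpha+1)\begin{pmatrix}1\\-\kappa\end{pmatrix}
 \begin{pmatrix}1&\bar\kappa\end{pmatrix},\qquad
 2\Pi_-=(\alpha+1)\begin{pmatrix}-\bar\kappa\\1\end{pmatrix}
 \begin{pmatrix}\kappa&1\end{pmatrix}.
\]
Thus
$2E\Pi_\pm E^*=(\alpha+1)(\,\cdot\,,g^\pm(1/\theta))\,g^\pm(\theta)$.
Substituting \eqref{a} into \eqref{sol} proves the formula.
\end{proof}

\section{Example}

We illustrate the criterion on the zero-range model of \cite{AK} and
\cite[Section 4.1]{AGK}. Let $Su=-u''$ in $L_2(\RR)$, where
$u\in W_2^2(\RR)$ and $u(0)=u'(0)=0$. Put $(Jf)(s)=f(-s)$ and
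$(Rf)(s)=\operatorname{sign}(s)f(s)$. The assumptions of Section 3
hold, and $-1$ is a point of regular type because $S\ge0$.

For $f\in W_2^2(\RR\setminus\{0\})$ let $a_1$, $a_2$ be the values at
$+0$ of the even and odd parts of $f$, and let $a_1'$, $a_2'$ be the
values of their derivatives. A matrix $T=(t_{jk})$ with
$t_{11},t_{22}\in\RR$ and $t_{21}=-\overline{t_{12}}$ defines a
$J$-self-adjoint extension $H_T$ of $S$ through the conditions
\cite{AK}
\[
 t_{11}a_1-t_{12}a_2'=2a_1',\qquad t_{21}a_1-t_{22}a_2'=2a_2 .
\]
Suppose that $t_{22}\ne0$. Then these conditions describe a graph:
\[
 2t_{22}\,a'=\begin{pmatrix}\det T&2t_{12}\\2t_{21}&-4\end{pmatrix}a .
\]
The operator $\Cto$ acts on both $a$ and $a'$ by the matrix $\mC$. As
in the proof of Theorem~\ref{criterion}, it commutes with $H_T$ exactly
when the traceless part of the last matrix is a multiple of $\mC$, that
is, when
\[
 4t_{12}=\frac\beta\alpha\,e^{-i\omega}\,(4+\det T).
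\]
By Theorem~\ref{complete}, $H_T$ has a $\cC$-symmetry commuting with
$S$ if and only if $t_{12}=0$ or $4|t_{12}|<|4+\det T|$.

\section{Conclusions}

The classification of \cite{AGK} rests on two elementary facts. A
traceless $2\times2$ matrix commuting with $\mC$ is a multiple of
$\mC$, and this gives the description. In the presence of a real point
of regular type, a bounded self-adjoint operator commuting with $S$ is
determined on $\fM$ by its action on $\fN_i$, and this gives
completeness. Only the first fact is special to the indices
$\langle2,2\rangle$. The second holds for all deficiency indices and
does not involve $R$. As in \cite{AGK}, no assertion is made about
$\cC$-symmetries of $A_U$ which do not commute with $S$.

\end{document}
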